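\documentclass[11pt,reqno]{amsart}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\E}{E}
\newcommand\floor[1]{\lfloor#1\rfloor}

\begin{document}
\title[Random Sylow $2$-subgroups]{A short proof of Eberhard's theorem\\ on random Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Eberhard determined, up to an error $O(1/n)$, how likely two random Sylow $2$-subgroups of $S_n$ or $A_n$ are to meet trivially.
    We give a short self-contained proof, in which Lagrange's theorem replaces the enumeration of tree automorphisms.
\end{abstract}

\maketitle

Several recent papers ask how often two Sylow subgroups of a finite group meet trivially, a question closely tied to a conjecture of Lisi and Sabatini~\cite{LS}.
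For $S_n$, Diaconis, Giannelli, Guralnick, Law, Navarro, Sambale, and Spink~\cite{DGG} showed that the probability tends to $1$ for odd primes, and is at most $e^{-1/2} + o(1)$ for the prime $2$.
Eberhard~\cite{E} then proved that the latter bound is sharp.
The purpose of this note is to give a simpler proof of his result.

\begin{theorem}[Eberhard]
    \label{thm}
    Let $G$ be $S_n$ or $A_n$, and let $P \in \Syl_2(G)$. For uniformly random $x \in S_n$,
    \[
        \Pr(P \cap P^x = 1) =
        \begin{cases}
            e^{-1/2} + O(1/n) & \text{if } G = S_n,\\
            (3/2) e^{-1/2} + O(1/n) & \text{if } G = A_n.
        \end{cases}
    \]
\end{theorem}

We keep the plan of \cite{E}, which is to show by a first-moment bound that the intersection is usually generated by transpositions.
The Poisson limit for the number of these transpositions is due to \cite[\S 4.2]{DGG}; we reprove it with the required error term.
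The bulk of \cite{E} is a count of elements of $P$ with given support size. It describes $P$ by binary trees, sums over partitions, and treats small and large supports by different methods.
Huang, Lisi, Rizzoli, and Sabatini~\cite[\S 3.1]{HLRS} have since obtained a sharper count for elements of prime order, by induction on a recurrence for generating functions.
The new point here is that it is enough to count the supports themselves.
The elements of $P$ supported in a set $S$ form a $2$-subgroup of $\Sym(S)$, so there are at most $2^{|S|}$ of them, and we can afford to lose this factor.
A single sequence $(\mu_k)$ then controls both the main term and the error.

Let $n \ge 2$ and $m = \floor{n/2}$.
Call the sets $\{2j-1, 2j\}$ with $1 \le j \le m$ \emph{pairs}, and the sets $\{4j-3, \dots, 4j\}$ with $1 \le j \le m/2$ \emph{quadruples}.
Let $A \cong C_2^m$ be generated by the transpositions of the pairs.
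The group $C_2 \wr S_m = A \rtimes S_m$ of permutations preserving the set of pairs has odd index $n!/(2^m m!)$ in $S_n$.
Since the choice of Sylow subgroup does not affect Theorem~\ref{thm}, we fix from now on
\[
    P = A \rtimes Q \in \Syl_2(S_n), \qquad Q \in \Syl_2(S_m),
\]
where for the same reason we may take $Q \le C_2 \wr S_{\floor{m/2}}$.

An element $g \in P$ fixing one point of a pair also fixes the other, and $g$ fixes $n$ if $n$ is odd. Thus \emph{the support of $g$ is a union of pairs}.
If $g \notin A$ then its image in $Q$ is nontrivial, so by the same argument for $Q$ it moves both pairs of some quadruple. Thus \emph{if $g \notin A$ then the support of $g$ contains a quadruple}.

\begin{lemma}
    \label{lem:count}
    Let $1 \le k \le m$.
    At most $4^k \binom mk$ elements of $P$ move exactly $2k$ points, and at most $\frac{k^2}{2m} 4^k \binom mk$ of these lie outside $A$.
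\end{lemma}
\begin{proof}
    If $|S| = 2k$ then $|P \cap \Sym(S)|$ is a power of $2$ dividing $(2k)!$, so it is at most $2^{k + k/2 + k/4 + \cdots} = 4^k$.
    There are $\binom mk$ unions $S$ of $k$ pairs.
    The proportion of them containing a given quadruple is $\frac{k(k-1)}{m(m-1)} \le \frac{k^2}{m^2}$, and there are at most $m/2$ quadruples.
\end{proof}

Next, if $g, h \in S_n$ each move exactly $2k$ points, then
\begin{equation}
    \label{eq:conj}
    \Pr(g^x = h) \le p_k := \frac{2k (2k-2) \cdots 2}{n (n-1) \cdots (n-2k+1)},
\end{equation}
with equality if $g$ and $h$ are involutions.
Indeed, $g^x$ depends only on the restriction of $x$ to the support of $g$, and the denominator counts these equally likely restrictions.
If $g^x = h$, the restriction is determined by the images of one point from each nontrivial cycle of $g$.
The images lie in distinct nontrivial cycles of $h$, so there are successively at most $2k, 2k-2, \dots$ choices for them. For involutions every such choice works.

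For $0 \le k \le m$ define
\[
    \mu_k = \binom mk^2 p_k = \frac{r_0 \cdots r_{k-1}}{2^k k!},
    \qquad \text{where} \quad
    r_i = \frac{(2m-2i)^2}{(n-2i)(n-2i-1)},
\]
and put $\mu_k = 0$ for $k > m$.
For $0 \le i < m$, the factor $r_i$ is $1 + \frac{1}{2(m-i)-1}$ if $n$ is even and $1 - \frac{1}{2(m-i)+1}$ if $n$ is odd.
Hence $0 < r_i \le 2$ and $|r_i - 1| \le \frac{1}{m-i} \le \frac{i+1}{m}$, and telescoping gives
$|r_0 \cdots r_{k-1} - 1| \le \sum_{i<k} 2^i |r_i - 1| \le 2^k k/m$.
It follows that
\begin{equation}
    \label{eq:mu}
    \mu_k \le \frac{1}{k!}
    \qquad \text{and} \qquad
    \left| \mu_k - \frac{1}{2^k k!} \right| \le \frac{k}{m \cdot k!}.
\end{equation}
Both bounds hold trivially for $k > m$ as well.

\begin{lemma}
    \label{lem:reduce}
    $\Pr(P \cap P^x \ne A \cap A^x) = O(1/n)$.
\end{lemma}
\begin{proof}
    If the two groups differ then $g^x = h$ for some $g, h \in P$, not both in $A$.
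    These elements move the same number $2k \ge 2$ of points.
    By Lemma~\ref{lem:count} there are at most $\frac{k^2}{m} 16^k \binom mk^2$ candidates $(g, h)$ for each $k$.
    By \eqref{eq:conj} and \eqref{eq:mu}, the probability is therefore at most
    \[
        \sum_{k=1}^m \frac{k^2}{m} 16^k \mu_k
        \le \frac1m \sum_{k=1}^\infty \frac{k^2 16^k}{k!}
        = O(1/n). \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
    Let $W$ be the number of transpositions in $A \cap A^x$.
    They are disjoint, and they generate $A \cap A^x$, because each of $A$ and $A^x$ contains all the $2$-cycles of its elements.
    Hence $\binom Wk$ counts the solutions to $g^x = h$ in which $g, h \in A$ each move $2k$ points, and the equality case of \eqref{eq:conj} gives $\E \binom Wk = \mu_k$.
    By inclusion--exclusion and \eqref{eq:mu},
    \[
        \Pr(W = j)
        = \sum_{k \ge j} (-1)^{k-j} \binom kj \mu_k
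        = \frac{e^{-1/2}}{2^j j!} + O(1/n),
    \]
    the error being at most $\frac1m \sum_{k \ge 0} 2^k k / k!$.

    Now $A \cap A^x$ is trivial if and only if $W = 0$, and $A \cap A^x \cap A_n$ is trivial if and only if $W \le 1$.
    So Lemma~\ref{lem:reduce} gives
    \begin{align*}
        \Pr(P \cap P^x = 1) &= e^{-1/2} + O(1/n),\\
        \Pr(P \cap P^x \cap A_n = 1) &= (1 + 1/2) e^{-1/2} + O(1/n).
    \end{align*}
    These are the two assertions of the theorem, since $P \cap A_n \in \Syl_2(A_n)$ and $(P \cap A_n)^x = P^x \cap A_n$.
\end{proof}

\begin{remark}
    The same count handles an odd prime $p \le n$, for which \cite{DGG} appeals to a random generation theorem of Eberhard and Garzoni~\cite{EG}.
    Put $m = \floor{n/p}$ and take $P \in \Syl_p(S_n)$ inside $C_p \wr S_m$.
    Supports are now unions of blocks of size $p$, and a union of $k$ blocks supports at most $p^{pk/(p-1)} \le p^{3k/2}$ elements of $P$.
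    Nontrivial cycles have length at least $p$, so the bound in \eqref{eq:conj} becomes $p^k k!\,(n-pk)!/n!$.
    Since $\binom{n}{pk} \ge \binom mk^3 \ge \frac mk \binom mk^2$ and $(pk)! \ge (p!)^k (k!)^3$, we obtain
    \[
        \Pr(P \cap P^x \ne 1)
        \le \sum_{k=1}^m \frac{p^{4k} k! \binom mk^2}{(pk)! \binom{n}{pk}}
        \le \frac1m \sum_{k=1}^\infty \frac{(p^4/p!)^k}{k!}
        = O\left(\frac{p^4}{m \cdot p!}\right),
    \]
    which is $O(1/n)$ uniformly in $p$.
\end{remark}

\begin{thebibliography}{HLRS}

\bibitem[DGG+]{DGG}
P.~Diaconis, E.~Giannelli, R.~M. Guralnick, S.~Law, G.~Navarro, B.~Sambale, and H.~Spink,
\emph{On the number and sizes of double cosets of Sylow subgroups of the symmetric group},
arXiv:2504.01149 (2025).

\bibitem[Ebe]{E}
S.~Eberhard,
\emph{Intersections of Sylow $2$-subgroups in symmetric groups},
arXiv:2506.11609 (2025).

\bibitem[EG]{EG}
S.~Eberhard and D.~Garzoni,
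\emph{Random generation with cycle type restrictions},
Algebr. Comb. \textbf{4} (2021), 1--25.

\bibitem[HLRS]{HLRS}
H.~Y. Huang, F.~Lisi, A.~Rizzoli, and L.~Sabatini,
\emph{Sylow synchronization in finite groups: the good case},
arXiv:2609.28403 (2026).

\bibitem[LS]{LS}
F.~Lisi and L.~Sabatini,
\emph{Sylow subgroups for distinct primes and intersection of nilpotent subgroups},
arXiv:2505.21222 (2025).

\end{thebibliography}

\end{document}
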